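\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\bG}{\overline{G}}
\newcommand{\scl}[1]{\langle #1\rangle}
\newcommand{\seg}{\{\mkern4mu\}}
\newcommand{\bl}{\mathbin{\#}}
\newcommand{\fh}{\tfrac52}

\title{Chiral polyhedra beyond ordinary space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Schulte enumerated the discrete chiral polyhedra in $\BE^3$. We extend the enumeration to higher dimensions. The finite chiral polyhedra in $\BE^4$ comprise $25$ continuous families, a countable family of tori, and four polyhedra of genus $73$. The blended chiral polyhedra in $\BE^4$ form twelve families. In every dimension we list the discrete chiral polyhedra whose vertex stabilizer is generated by a simple rotation, as it is for the helix-faced polyhedra in $\BE^3$; they exist only in dimensions $3$, $4$ and $5$. The remaining chiral polyhedra in $\BE^4$, the pure apeirohedra, are parametrized, and their enumeration is reduced to a finite computation.
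\end{abstract}

\section{Introduction}

This paper carries the enumeration of chiral polyhedra from ordinary space to Euclidean spaces of higher dimension. Our polyhedra are discrete and skeletal in Gr\"unbaum's sense, so faces may be skew or infinite. Such a polyhedron is \emph{chiral} if its symmetries divide the flags into two orbits, and no two adjacent flags are equivalent.

The regular polyhedra in $\BE^3$ are due to Gr\"unbaum~\cite{gr} and Dress~\cite{dr}, and the finite ones in $\BE^4$ to McMullen~\cite{mc}. Schulte~\cite{s1,s2} proved that the chiral polyhedra in $\BE^3$ are infinite and form six families, three with finite faces and three with helical faces. Pellicer and Weiss~\cite{pw} showed that the latter are combinatorially regular. Bracho, Hubard and Pellicer found a finite chiral polyhedron of type $\{8,3\}$ in $\BE^4$ as the facet of a chiral $4$-polytope~\cite{bhp1}. In~\cite{bhp2} they transferred several of Schulte's structural results to non-Euclidean geometries, and constructed a family of helix-faced examples in the $3$-sphere. We know of no earlier enumeration of the finite chiral polyhedra in $\BE^4$; see \cite{cp,hs} for accounts of related classification problems.

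We obtain three explicit enumerations. The first is of \emph{all finite chiral polyhedra in $\BE^4$}, or equivalently in the $3$-sphere. Up to similarity they are the members of $25$ families with one real parameter, a family of tori with two rational parameters, and four polyhedra of types $\{4,8\}$ and $\{8,4\}$ (Theorems~\ref{planar} and~\ref{skew}). The second is of \emph{all blended chiral polyhedra in $\BE^4$}, which form twelve families (Theorem~\ref{blends}). The third removes the restriction on the dimension from the enumeration in~\cite{s2}. The three helix-faced families found there consist of the chiral polyhedra in $\BE^3$ whose generator $S_2$ is a rotation. We find \emph{all chiral polyhedra, of any dimension, for which $S_2$ is a rotation about an axis of codimension~$2$} (Theorem~\ref{alldim}). In each case we determine exactly which parameter values give polyhedra.

This falls short of an explicit list of all chiral polyhedra in $\BE^4$, because of the pure apeirohedra. In Section~\ref{pure} we show that these lie in finitely many families and reduce each family to a finite computation, which we have not carried out. Sections~\ref{bano} and~\ref{quat} contain the preliminaries.

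\section{Basic notions}
\label{bano}

A \emph{polyhedron} $P$ consists of points (vertices), segments joining them (edges), and simple cycles or two-way infinite simple paths of edges (faces). The edge graph is connected, each edge lies in two faces, and each vertex-figure is a single cycle. Thus $P$ is a faithful realization of an abstract polyhedron~\cite[Ch.~5]{arp}. We require $P$ to be \emph{discrete}: a bounded set contains only finitely many vertices. We call $P$ \emph{$n$-dimensional} if its affine hull is $\BE^n$, and take its symmetry group $G(P)$ in that space. Then $G(P)$ acts freely on the flags. Mappings act on the right.

If $P$ is chiral of type $\{p,q\}$, then $3\le q<\infty$, and $G(P)$ has generators $S_1,S_2$ which shift the base face and the vertex-figure at the base vertex by one step. Their product $T=S_1S_2$ is an involution reversing the base edge~\cite[\S2]{s2}. We write $S:=S_2$, so that $S_1=TS^{-1}$.

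A \emph{frame} is a triple $\CF=(S,T,w)$, where $S$ is an isometry of $\BE^n$ of finite period $q$ fixing the point $w$, and $T$ is an isometry with $T^2=I$. Its group is $G:=\scl{S,T}$. The linear parts $R'$ of the elements $R\in G$ form the \emph{special group} $G_0$. A frame or polyhedron is \emph{pure} if $G_0$ is irreducible, and \emph{blended} otherwise. We call $\CF$ \emph{faithful} if the stabilizer $G_w$ is $\scl S$, and \emph{reflexible} if some isometry $R$ satisfies
\begin{equation}
\label{refl}
wR=w,\qquad R^{-1}SR=S^{-1},\qquad R^{-1}TR=T .
\end{equation}
Note that $R$ inverts $S$ and commutes with $T$ if and only if $RT$ inverts $S_1$ and commutes with $T$. Wythoff's construction takes as vertices, edges and faces the images under $G$ of $w$, of $\{w,wT\}$, and of the polygon $F_2:=w\scl{S_1}$.

\begin{lemma}
\label{crit}
Suppose that $G$ is discrete, $q\ge3$, and $wG$ affinely spans $\BE^n$. If $\CF$ is faithful and not reflexible, then Wythoff's construction yields a chiral polyhedron with symmetry group $G$. Every chiral polyhedron arises in this way, from a frame which is unique up to congruence and the replacement of $S$ by $S^{-1}$.
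\end{lemma}

\begin{proof}
Let $\CF$ be faithful, and put $v:=wT$. A normal subgroup of $G$ contained in $\scl S$ fixes every vertex, and so is trivial. This applies to $\scl S\cap T\scl ST$ and to $\scl S\cap\scl{S_1}$. Hence the $q$ points $vS^j$ are distinct, and $F_2$ is a simple polygon in which $w$ has the neighbors $v$ and $vS^{-1}$. Since $G_w=\scl S$, the edges at $w$ are the $\{w,vS^j\}$ and the faces at $w$ are the $F_2S^j$. So the vertex-figure is a $q$-gon and each edge lies in two faces. The edge graph is connected because $S$ and $T$ generate $G$.

The group $G_w$ has two orbits on the $2q$ flags at $w$, and $F_2T=F_2S$. It follows that $G$ has two flag orbits, and that adjacent flags are inequivalent under $G$. The polyhedron is therefore chiral with group $G$, unless a symmetry fixes $w$ and $v$ and takes $F_2$ to $F_2S$. Such a symmetry satisfies \eqref{refl}, as the action on flags shows. Conversely, an isometry satisfying \eqref{refl} normalizes $G$ and takes $F_2$ to $w\scl{TS}=F_2S$, so it is such a symmetry (compare \cite[Lemma~2.1]{s2}).

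Finally, the vertex stabilizer of a chiral polyhedron acts freely, with two orbits, on $2q$ flags, so it is $\scl S$. The two flag orbits give the frames $(S^{\pm1},T,w)$.
\end{proof}

The polyhedron is combinatorially regular if and only if $G$ has an automorphism which inverts $S$ and fixes $T$~\cite[Theorem~1]{sw}. We also use Bieberbach's theorem in the following form~\cite[Chs.~5,~7]{ra}: if a discrete group of isometries of $\BE^n$ has no proper invariant affine subspace, then its translations form a lattice of rank $n$ and finite index.

With $w$ as origin, $S$ is linear and $xT=xT'+v$, where $vT'=-v$. An orthogonal $G_0$-invariant decomposition of $\BE^n$ splits the frame into \emph{components}. If all components are reflexible, then so is the frame.

\begin{lemma}
\label{low}
A non-reflexible frame has $q\ge3$ and $n\ge3$. If $n=3$, then it is pure, $T'$ is a half-turn, and $G$ has no fixed point.
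\end{lemma}

\begin{proof}
If $S^2=I$, take $R=I$. Otherwise $n\ge 2$. If $n=2$, then $S$ is a rotation, and we take for $R$ the reflection in a $T'$-invariant line through $w$ and $v$. It follows that blended frames in $\BE^3$ are reflexible as well.

Let $n=3$. One of $\pm S$ is a rotation, and the reflection in any plane through its axis inverts $S$. If $T'=\pm I$, choose the plane to contain $v$. Otherwise one of $\pm T'$ is a half-turn, and we choose the plane to contain its axis. This plane is $T'$-invariant. It contains $v$ if $T'$ is a plane reflection. It also contains $v$ if $G$ fixes a point $z$, since then $z$ lies on the axis of $\pm S$ and $v=z-zT'$. In these cases \eqref{refl} holds.
\end{proof}

\section{The group of a finite polyhedron}
\label{quat}

In this and the next two sections we study frames in $\BE^4$ whose group fixes a point other than $w$. We use quaternions, as McMullen~\cite{mc} did for regular polyhedra; see \cite[Ch.~4]{cs} for the standard facts. We take the fixed point to be $0$, and $w=1$.

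The elements of $\mathrm O_4$ are the maps
\[ [l,r]\colon x\mapsto\bar lxr,\qquad *[l,r]\colon x\mapsto\bar l\bar xr, \]
where the pair of unit quaternions $(l,r)$ is unique up to a common sign. If $\mathrm{Re}\,l=\cos\lambda$ and $\mathrm{Re}\,r=\cos\mu$, then $[l,r]$ rotates two orthogonal planes through $\lambda\pm\mu$. The eigenvalues of $*[l,r]$ are $1,-1,e^{\pm i\beta}$, with $\cos\beta=-\mathrm{Re}(lr)$. A unit quaternion $g$ will also denote the rotation $x\mapsto x^g:=\bar gxg$ of the space of pure quaternions; if $g$ is pure, this is the half-turn about $g$. The stabilizer of $1$ consists of the maps $[g,g]$ and $*[g,g]$, which conjugate $[l,r]$ to $[l^g,r^g]$ and $[r^g,l^g]$, respectively.

Since $q\ge 3$, we may assume that
\[ S=[a,a]\ \text{ or }\ S=*[a,a],\qquad a=\cos\tfrac\alpha2+\qk\sin\tfrac\alpha2,\quad 0<\alpha<\pi . \]
We call $\qk$ \emph{vertical}, and measure \emph{azimuths} around it. A half-turn is \emph{horizontal} if its axis is.

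\begin{lemma}
\label{qrefl}
The frame is non-reflexible if and only if $T=[t_1,t_2]$, with pure unit quaternions $t_1,t_2$ such that $\qk,t_1,t_2$ are linearly independent and $|\qk\cdot t_1|\ne|\qk\cdot t_2|$.
\end{lemma}

\begin{proof}
An isometry satisfying \eqref{refl} can be made linear, by changing it to the identity on the fixed space of $G$. If $T=\pm I$, or if $\pm T$ is a hyperplane reflection, then the reflection in a hyperplane containing $1$, $\qk$ and the normal vector (if any) satisfies \eqref{refl}. Every other involution is $[t_1,t_2]$ with $t_1,t_2$ pure.

The orthogonal maps which fix $1$ and invert $S$ are $[r,r]$ and $*[r,r]$, with $r$ pure and horizontal. The first commutes with $T$ if and only if $t_1,t_2$ are both parallel or both perpendicular to $r$. Such an $r$ exists exactly when $\qk,t_1,t_2$ are dependent. The second commutes with $T$ if and only if $t_1^r=\pm t_2$. Such an $r$ exists exactly when $|\qk\cdot t_1|=|\qk\cdot t_2|$.
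\end{proof}

We now write $T=\e[t_1,t_2]$, with $\e=\pm1$ and $\qk\cdot t_j=\cos\p_j\ge0$. Let $\psi$ be the angle between the horizontal components of $t_1$ and $t_2$. Conjugation by $*[1,1]$ interchanges $t_1$ and $t_2$, so the non-reflexible frames can be normalized by
\begin{equation}
\label{normal}
0<\p_2<\p_1\le\tfrac\pi2,\qquad 0<\psi<\pi,\qquad \e=1\ \text{ if }\ \p_1=\tfrac\pi2 .
\end{equation}
Conjugation by $[r,r]$, with $r$ horizontal, inverts $S$ and changes the sign of the difference of the two azimuths. Hence $\det S$ and $(\alpha,\p_1,\p_2,\psi,\e)$ form a complete set of similarity invariants for the polyhedron. We assume \eqref{normal} until the end of Section~\ref{secskew}. By Lemma~\ref{low} these frames are pure, so $wG$ spans $\BE^4$. Only finiteness and faithfulness remain to be decided. The vertex $wT=\e\bar t_1t_2$ has a non-zero $\qk$-component, so the vertex-figure is planar if $S=[a,a]$ and skew if $S=*[a,a]$.

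Let $G^+:=G\cap\mathrm{SO}_4$, and let $\bG$ be its image in $\mathrm{SO}_4/\{\pm I\}=\mathrm{SO}_3\times\mathrm{SO}_3$. Let $L_1,L_2$ be the projections of $\bG$ to the two factors, and $N_1,N_2$ its intersections with them. By Goursat's lemma, $\bG$ consists of the pairs whose cosets correspond under an isomorphism $L_1/N_1\cong L_2/N_2$. Define
\[ H:=\{g\in L_1\cap L_2\mid (g,g)\in\bG\}. \]
The stabilizer $G^+_w$ embeds in $H$, and is all of $H$ if $-I\in G$. Moreover, $-I\in G$ whenever $N_1$ or $N_2$ contains a half-turn, because a lift of that half-turn has square $-I$.

\section{Finite polyhedra with planar vertex-figures}

Let $S=[a,a]$, and write $\alpha=2\pi/s$. Then $L_j=\scl{a,t_j}$, and $G$ is finite if and only if $L_1$ and $L_2$ are. If $\p_j=\pi/2$, then $L_j$ is dihedral, and we put $p_j:=2$. Otherwise $L_j$ is irreducible. The angles between the axes of the tetrahedral, octahedral and icosahedral groups then show that $L_j$ is finite exactly when $\qk$ and $t_j$ point to a vertex and to the midpoint of an incident edge of a Platonic or Kepler--Poinsot polyhedron $\{p_j,s\}$ (see~\cite{crp}). In all cases
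\[ \cos\p_j=\cos\tfrac{\pi}{p_j}\Big/\sin\tfrac\pi s . \]
By \eqref{normal} we have $p_1<p_2$. These two numbers are taken from $\{2,\fh,3,4,5\}$, $\{2,3\}$, $\{2,\fh,3\}$ or $\{2,3,5\}$, according as $s=3$, $4$, $5$ or $\fh$. We denote the frame, and the resulting figure, by $P^\e(p_1,p_2;s;\psi)$. Table~\ref{tab} lists the $17$ triples. Eight of them have $p_1\neq2$ and admit both signs $\e$, so there are $25$ families.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c|c|c|c|c|c|}
\hline
s&p_1,p_2&p&|G|&\text{A}&\text{B}\\ \hline\hline
3&2,\fh&20&720&\cos3\psi=0&\\
&2,3&12&144&&\\
&2,4&8&48&\cos\psi=0&\\
&2,5&20&720&\cos3\psi=0&\\
&\fh,3&30;\,15&1440&&\cos3\psi=-\kappa\\
&\fh,4&40&2880&\sin3\psi=0&\cos3\psi=\kappa\\
&\fh,5&10;\,5&120;\,60&&\cos\psi=-\frac14\\
&3,4&24&576&&\cos3\psi=-1\\
&3,5&15;\,30&1440&&\cos3\psi=\kappa\\
&4,5&40&2880&\sin3\psi=0&\cos3\psi=-\kappa\\ \hline
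4&2,3&12&192&\cos2\psi=0&\\ \hline
5&2,\fh&20&1200&\cos5\psi=0&\\
&2,3&12&1200&\cos5\psi=0&\\
&\fh,3&30;\,15&7200&&\sin5\psi=0\\ \hline
\fh&2,3&12&1200&\cos5\psi=0&\\
&2,5&20&1200&\cos5\psi=0&\\
&3,5&15;\,30&7200&&\sin5\psi=0\\ \hline
\end{array}$
\caption{\it The families $P^\e(p_1,p_2;s;\psi)$ and their exceptional parameters. Here $\kappa=\sqrt{10}/8$, and double entries refer to $\e=1$ and $\e=-1$, in that order.}
\label{tab}
\end{table}

The valency $q$ is the numerator of $s$. Since $S_1=\e[t_1\bar a,t_2\bar a]$ and $\mathrm{Re}(t_j\bar a)=\cos(\pi/p_j)$, the map $\e S_1$ rotates through $\pi/p_1\pm\pi/p_2$. This gives the column $p$.

\begin{lemma}
\label{gours}
We have $\bG=L_1\times L_2$, except when $(p_1,p_2;s)$ is $(2,4;3)$, $(2,3;4)$ or $(\fh,5;3)$. In these cases $L_j/N_j$ has order $6$, $2$ or $60$, respectively. Moreover, $-I\in G$, except possibly for $(\fh,5;3)$.
\end{lemma}

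\begin{proof}
The group $L_j/N_j$ is the largest common quotient of $L_1$ and $L_2$ in which $a,t_1$ correspond to $a,t_2$. For $s=3$, the group $L_j$ is dihedral of order $6$, tetrahedral, octahedral or icosahedral, according as $p_j$ is $2$, $3$, $4$, or one of $\fh,5$. The only common quotients are the dihedral group for $(2,4)$ and the icosahedral group for $(\fh,5)$. Both respect the generators, since $t_j\bar a$ has period $2$, respectively $5$, in them. For $s=4$ the only common quotient has order $2$, with $a$ and $t_j$ non-trivial. For $q=5$ the icosahedral group is simple, and $t_1\bar a$ and $t_2\bar a$ have different periods. Finally, $N_2$ contains a half-turn except for $(\fh,5;3)$.
\end{proof}

This gives the column $|G|$. For $(\fh,5;3)$ we have $S_1^5=-\e I$, so $G$ has order $120$ or $60$.

\begin{lemma}
\label{stab}
The frame is faithful if and only if $\psi$ satisfies neither condition {\rm A} nor condition {\rm B} of Table~\ref{tab}. If $K$ is the normal closure of $S$ in $G$, then $K_w=\scl S$ if and only if $\psi$ does not satisfy {\rm B}.
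\end{lemma}

\begin{proof}
The group $\scl a$ contains all rotations of $L_2$ about $\qk$. So if $H\ne\scl a$, then $H$ contains a horizontal half-turn, or $q=3$ and $H$ contains a tetrahedral group through $a$. We locate these in $L_j$, measuring azimuths from $t_j$.

If $p_j=2$, the horizontal half-turns have azimuths $0$ modulo $\pi/q$. If $L_j$ is tetrahedral, there are none. Otherwise they have azimuths $\pi/2$ modulo $\pi/q$, because $\{p_j,s\}$ is symmetric in its center and in the vertical plane through $t_j$.

For $q=3$, a tetrahedral group through $a$ is determined by the azimuth, modulo $2\pi/3$, of its upward half-turn axes. We claim that in $L_j$ these azimuths are
\begin{equation}
\label{tet}
\pm\delta,\quad 0,\quad \pi,\quad \pi\pm\delta\qquad\text{for }p_j=\fh,\ 3,\ 4,\ 5,
\end{equation}
where $\cos\delta=\sqrt{5/8}$, so that $\cos3\delta=-\kappa$. Take coordinates with $\qk$ along $(1,1,1)$, and let $\tau$ be the golden ratio. In the four cases we may take for $t_j$ the vectors
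\begin{equation}
\label{vecs}
\tfrac12(\tau^{-1},-1,\tau),\quad (0,0,1),\quad \tfrac1{\sqrt2}(1,1,0),\quad \tfrac12(\tau,1,\tau^{-1}).
\end{equation}
Then $L_j$ contains the half-turn about $(0,0,1)$, and the cosine of its azimuth is $\sqrt{5/8}$, $1$, $-1$ or $-\sqrt{5/8}$. An icosahedral $L_j$ has exactly two tetrahedral subgroups through $a$, mirror images in the vertical plane through $t_j$. This proves \eqref{tet}.

If $\bG=L_1\times L_2$, then $H=L_1\cap L_2$, and comparison of the azimuths gives precisely the conditions in the table. Three cases remain.

For $(2,4;3)$, the group $\bG$ is the graph of a homomorphism $L_2\to L_1$. The horizontal half-turn commuting with $t_2$ has the same image as $t_2$, namely $t_1$, and the homomorphism commutes with conjugation by $a$. So it fixes a horizontal half-turn if and only if $\psi=\pi/2$.

For $(2,3;4)$, the horizontal half-turns in $N_2$ have azimuths $0$ modulo $\pi/2$, and those in $N_1$ have azimuths $\pi/4$ modulo $\pi/2$. So $H$ contains a horizontal half-turn if and only if $\cos2\psi=0$.

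For $(\fh,5;3)$, the group $\bG$ is the graph of an isomorphism $\theta\colon L_1\to L_2$. It takes the horizontal half-turn commuting with $t_1$ to the one commuting with $t_2$. Since $0<\psi<\pi$, it fixes no horizontal half-turn. As $t_2$ turns about $\qk$, each of the two tetrahedral subgroups of $L_1$ through $a$ is fixed elementwise by $\theta$ in at most one position, and these positions are mirror images. So at most one $\psi$ is exceptional. If $t_1,t_2$ are the first and last vectors in \eqref{vecs}, then $\theta$ is induced by $\sqrt5\mapsto-\sqrt5$, and does fix a tetrahedral group. Here $\cos\psi=-1/4$.

Thus $H=\scl a$, and $G_w=\scl S$, unless A or B holds. Suppose that B holds with $q=3$. Then $H$ contains a tetrahedral group, whose lifts to $G$ take $w$ to $\pm w$. The conjugates of $S$ by these lifts lie in $K_w$, so $K_w\ne\scl S$. In the other exceptional cases $-I\in G$, so $G_w\neq\scl S$. If B holds with $q=5$, then $G$ is perfect and $K=G$. If A holds, then B does not, $H$ is dihedral, and some $L_j$ is dihedral or is octahedral with $q=3$. In that $L_j$ the normal closure of $a$ contains no horizontal half-turn, so $K_w=\scl S$.
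\end{proof}

\begin{theorem}
\label{planar}
Up to similarity, the finite chiral polyhedra in $\BE^4$ with planar vertex-figures are the members $P^\e(p_1,p_2;s;\psi)$ of the $25$ families of Table~\ref{tab} for which $\psi\in(0,\pi)$ satisfies neither {\rm A} nor {\rm B}. No two of them are similar, and all are combinatorially regular.
\end{theorem}

\begin{proof}
Only the last claim is left. Conjugation by $[1,e^{\qk x}]$ fixes $S$ and changes $\psi$ at will. This is the motion of the vertex along the axis of $S$ that is familiar from ordinary space (compare \cite{pw,bhp2}). The frame with $\psi=0$ is reflexible, so $G$ has an automorphism inverting $S$ and fixing $T$.
\end{proof}

The polyhedron of type $\{8,3\}$ in \cite{bhp1} belongs to the family $P^{1}(2,4;3;\psi)$.

\section{Finite polyhedra with skew vertex-figures}
\label{secskew}

Now let $S=*[a,a]$, and put $b:=a^2$ and $u:=t_2^a$. The group $G^+$ is generated by $S^2=[b,b]$, $T$ and $S^{-1}TS=\e[u,t_1^a]$. Hence $L_1=\scl{b,t_1,u}$. Conjugation by $S$ acts on $\bG$ by
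\begin{equation}
\label{swap}
(g,h)\mapsto(h^a,g^a),
\end{equation}
so $a$ interchanges $L_1$ with $L_2$, and $N_1$ with $N_2$. The frame is faithful if $H=\scl b$, and the converse holds when $-I\in G$. Since $S_1^{-1}=ST$ is $\e$ times $*[at_1,at_2]$, the eigenvalues of $S_1$ are $1,-1,e^{\pm i\beta}$, where
\begin{equation}
\label{beta}
\cos\beta=\e(\cos\p_1\cos\p_2\cos\alpha+\sin\p_1\sin\p_2\cos\psi).
\end{equation}

\begin{lemma}
\label{torus}
If $L_1$ is reducible, then $\alpha=\psi=\pi/2$. Up to similarity and inversion of $S$, the frames with $\alpha=\psi=\pi/2$ are given on $\mathbb C^2$ by $w=(1,1)$ and
\begin{equation}
\label{tor}
(z_1,z_2)S=(z_2,\bar z_1),\qquad (z_1,z_2)T=(e^{i\xi}\bar z_1,e^{i\eta}\bar z_2),\qquad 0<\xi<\eta<\pi,
\end{equation}
each occurring once. They are all faithful, and $G$ is finite if and only if $\xi,\eta\in\pi\mathbb Q$.
\end{lemma}

\begin{proof}
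An $L_1$-invariant line is not vertical, because $u$ is neither vertical nor horizontal. So it is horizontal, say along $\qi$, and $b$ is a half-turn; that is, $\alpha=\pi/2$. Now $t_1$ is parallel or perpendicular to $\qi$, and $t_2$ is perpendicular to $\qj$. Since $\qk,t_1,t_2$ are independent, $t_1$ is perpendicular to $\qi$, and $\psi=\pi/2$.

Conversely, let $\alpha=\psi=\pi/2$, with $t_1\perp\qi$ and $t_2\perp\qj$. The half-turn $[\qi,\qj]$ commutes with $T$, and $S$ conjugates it to its negative. So $T$ preserves its two eigenplanes and $S$ interchanges them. Both $T$ and $S^2$ invert the maps $[e^{\qi x},1]$, which rotate these planes; hence both act on each plane as reflections. This gives the formulas in \eqref{tor} for some $\xi,\eta$. Conjugating one coordinate, or interchanging the two, inverts $S$, so we may assume that $0\le\xi\le\eta\le\pi$. These are the rotation angles of $S^2T=\e[\qk t_1,\qk t_2]$. Hence $(\xi,\eta)$ equals $(\p_1-\p_2,\p_1+\p_2)$ if $\e=1$, and $(\pi-\p_1-\p_2,\pi-\p_1+\p_2)$ if $\e=-1$. This is a bijection from the range \eqref{normal} onto the range in \eqref{tor}.

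Finally, $G=A\rtimes\scl S$, where $A$ is the group of diagonal unitary maps generated by the conjugates of $S^2T$. No non-trivial element of $A$ fixes $w$, and $A$ is finite if and only if $\xi,\eta\in\pi\mathbb Q$.
\end{proof}

Put $\zeta:=\xi+i\eta$. The polyhedron \eqref{tor} is the image of the square tessellation on $\BZ[i]$ under
\[ \gamma\mapsto\big(e^{i\,\mathrm{Re}(\gamma\zeta)},e^{i\,\mathrm{Im}(\gamma\zeta)}\big). \]
This way of wrapping the tessellation around a torus is well known; see \cite{mw} for the regular case. The underlying map is $\{4,4\}_{(c,d)}$, where $c+di$ generates the ideal $\{\gamma\mid\gamma\zeta\in2\pi\BZ[i]\}$.

For the next two lemmas let $L_1$ be finite and irreducible. Then $\qk$ is an $m$-fold axis of $L_1$ for some $m\ge2$, and $\alpha$ is a multiple of $\pi/m$. If $L_1$ is octahedral or icosahedral, it has $m$ horizontal half-turns, spaced at angles $\pi/m$. They are permuted by $a$, so they also lie in $L_2$. In particular, in these cases
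\begin{equation}
\label{full}
\text{the frame is not faithful if } N_1=L_1 .
\end{equation}
If $N_1$ is trivial, then $\bG$ is the graph of an isomorphism with $b\mapsto b$ and $t_1\mapsto t_2$. It cannot be conjugation by a rotation, for that rotation would preserve the vertical line and force $\p_1=\p_2$.

\begin{lemma}
\label{notico}
If the frame is faithful, then $L_1$ is neither tetrahedral nor icosahedral.
\end{lemma}

\begin{proof}
The tetrahedral group is not generated by half-turns. So if $L_1$ is tetrahedral, then $\qk$ is a $3$-fold axis, and $\p_1=\p_2$, contrary to \eqref{normal}.

If $L_1$ is icosahedral, then $N_1$ is trivial by \eqref{full}, and $\bG$ is the graph of an isomorphism not induced by a rotation. All such graphs are conjugate, and one is the image of the rotation group $A_5$ of a regular $4$-simplex. The normalizer of this group in $\mathrm O_4$ consists of the permutations of the five vertices and their negatives. Thus $S=\pm\sigma$ and $T=\pm\mu$, where $\sigma$ is odd, $\sigma^2\ne1$, $\mu$ is a double transposition, and $\sigma,\mu$ generate the symmetric group.

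If $\sigma=(1234)$, we may assume that $\mu$ involves $(15)$. Then $\mu=(15)(24)$, since the other two choices generate groups of order $20$; put $\rho:=(24)$. If $\sigma=(123)(45)$, we may assume that $\mu$ is $(14)(23)$, $(14)(25)$ or $(14)(35)$; put $\rho:=(23)$, $(12)(45)$ or $(13)(45)$, respectively. In each case $\rho$ inverts $S$ and commutes with $T$. It preserves the fixed line of $S$, so one of $\pm\rho$ fixes $w$. The frame is reflexible, a contradiction.
\end{proof}

\begin{lemma}
\label{octa}
There are exactly four faithful frames with $L_1$ octahedral. They have $\p_1=\pi/2$, $|G|=1152$, and
\begin{enumerate}
\item[\rm(a)] $\alpha=\pi/4$ or $3\pi/4$, \ $\p_2=\pi/4$, \ $\psi=\pi/2$; or
\item[\rm(b)] $\alpha=\pi/2$, \ $\p_2=\pi/3$, \ $\cos\psi=\pm\sqrt{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an element of $L_j$ \emph{even} if it lies in the tetrahedral subgroup, and \emph{odd} otherwise. Let $V$ be the normal four-group of $L_1$. All automorphisms of $L_1$ are inner, so $N_1$ is non-trivial. Hence $V\le N_1$ and $-I\in G$.

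Let the frame be faithful. By \eqref{full}, $N_1$ is $V$ or tetrahedral, so the two entries of any element of $\bG$ have the same parity. Therefore $t_1$ and $u$ have the same parity in $L_1$. They are odd, because $L_1/V$ is not cyclic. If $a\in L_1$, then $V\le N_1\cap N_2\le H$, which is impossible. So $(m,\alpha)$ is one of $(3,\pi/3)$, $(4,\pi/4)$, $(4,3\pi/4)$, $(2,\pi/2)$. Let $D\le L_1\cap L_2$ be the dihedral group of order $2m$ preserving the vertical line.

Suppose that $m=3$. The horizontal half-turns are odd in both groups, so they lie in $H$ if $N_1$ is tetrahedral. If $N_1=V$, then $D$ is a complement to $N_j$ in $L_j$, and $\bG\cap(D\times D)$ is the graph of an automorphism of $D$ fixing $b$. This automorphism shifts the azimuths of the horizontal half-turns by a multiple $x$ of $\pi/3$. By \eqref{swap}, $x\equiv-x$ modulo $\pi$, so it is the identity and $D\le H$. Thus $m\ne3$.

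Let $m=4$. The axes of odd half-turns make the angles $\pi/2$ and $\pi/4$ with $\qk$, so these are $\p_1$ and $\p_2$. The azimuths of $t_1$ and $u$ differ by an odd multiple of $\pi/4$, as do those of $u$ and $t_2$. Hence $\psi=\pi/2$, and we have (a).

Let $m=2$, with $\qk$ along $(1,1,0)$ in the usual coordinates for $L_1$. The angles are now $\pi/2$, $\pi/3$ and $0$. So $t_1$ lies along $(1,-1,0)$, and $u$ along one of $(1,0,\pm1)$, $(0,1,\pm1)$. The difference of their azimuths has cosine $\pm1/\sqrt3$. Turning $u$ back through $\pi/2$ gives (b).

Conversely, in (a) and (b) the rotations $b,t_1,u$ are placed as just described, and generate an octahedral group. The three generators of $\bG$ have entries of equal parity. The horizontal half-turns of $L_1$ are alternately even and odd, and $\alpha$ is an odd multiple of $\pi/m$. So each has opposite parities in $L_1$ and $L_2$, and none lies in $H$. A subgroup of $L_1$ larger than $D$ contains a quarter-turn about a horizontal axis, whose square is even in any octahedral group containing that quarter-turn. Hence $L_1\cap L_2=D$ and $H=\scl b$. Finally, the entries of $(bt_1,bt_2)\in\bG$ have periods $2$ and $3$. So $N_2$ is tetrahedral, $|\bG|=288$ and $|G|=1152$.
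\end{proof}

\begin{theorem}
\label{skew}
Up to similarity, the finite chiral polyhedra in $\BE^4$ with skew vertex-figures are the tori \eqref{tor} of type $\{4,4\}$ with $\xi,\eta\in\pi\mathbb Q$, two polyhedra of type $\{4,8\}$, and two of type $\{8,4\}$. The last four have genus $73$ and are combinatorially chiral.
\end{theorem}

\begin{proof}
The list follows from Lemmas~\ref{torus}--\ref{octa}. By \eqref{beta} the types in (a) and (b) are $\{4,8\}$ and $\{8,4\}$, and the Euler characteristic is $1152(\frac18+\frac14-\frac12)=-144$.

In (a), the map $[t_1,t_1]$ inverts $S$ and conjugates $T$ to $-T$. If the polyhedron were combinatorially regular, $G$ would therefore have an automorphism with $S\mapsto S$ and $T\mapsto-T$. Every relator would then involve $T$ an even number of times, so there would be a homomorphism $G\to\{\pm1\}$ with $S^2T\mapsto-1$. But $S^2T$ lies in the preimage of $N_1\times N_2$, which is generated by elements of period $3$. This is a contradiction.

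In (b), consider the dual frame $(S_1,T,z)$, with $z$ a unit vector fixed by $S_1$. If $R$ made it reflexible, one of $\pm RT$ would make the original frame reflexible. The dual frame has the same group $G$, and $S_1$ has period $8$, so the case $m=4$ of the previous proof shows that it is of kind (a). Combinatorial chirality is preserved by duality.
\end{proof}

\section{Blended polyhedra}

Let $\CF=(S,T,w)$ be a pure frame in $\BE^n$, with $n\ge3$ and $wT\ne w$. Following \cite[\S5A]{arp}, we define its \emph{blends} $\CF\bl\seg$ and $\CF\bl\{\infty\}$ in $\BE^n\times\mathbb R$. The base vertex is $(w,0)$. On $\mathbb R$ we let $T$ act by $y\mapsto\lambda-y$, where $\lambda>0$ is arbitrary, and $S$ by $y\mapsto y$ or $y\mapsto-y$, respectively. The vertices of a blend span $\BE^{n+1}$. A blend is reflexible if and only if $\CF$ is, since an isometry as in \eqref{refl} must preserve the two factors.

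\begin{lemma}
\label{blcrit}
Let $K^{(e)}$ be the normal closure of $S^e$ in $G$. Then $\CF\bl\seg$ is faithful if and only if $K^{(1)}_w=\scl S$, and $\CF\bl\{\infty\}$ is faithful if and only if $K^{(2)}_w=\scl{S^2}$. The group of $\CF\bl\seg$ is discrete if and only if $G$ is. The same holds for $\CF\bl\{\infty\}$ if $G$ has no fixed point.
\end{lemma}

\begin{proof}
Let $\widetilde G=\scl{\widetilde S,\widetilde T}$ be the group of the blend, and let $e=1$ or $2$, respectively. The group induced on $\mathbb R$ has the defining relations $S^e=T^2=I$, so the kernel of this action is $K^{(e)}\times\{I\}$. The stabilizer of $(w,0)$ is therefore $(K^{(e)}_w\times\{I\})\scl{\widetilde S}$. This proves the first claim.

If $G$ is discrete, then so is $\widetilde G$. For $e=1$ the converse holds because $\widetilde G$ has finite index in $G\times C_2$. Let $e=2$, and let $\widetilde G$ be discrete. Neither component has a fixed point, so Bieberbach's theorem applies. Let $\widetilde G_0$ have order $h$ and act on $\mathbb R$ by the character $\chi$. Then $hI-\sum_g\chi(g)g$ is $h$ times the projection onto $\BE^n$, and it maps the translation lattice into itself. So the projection of this lattice is discrete, and it has finite index in $G$.
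\end{proof}

We next recall the non-reflexible frames in $\BE^3$ with discrete group, including those which are not faithful. By Lemma~\ref{low} and Bieberbach's theorem, one of $\pm S$ and the half-turn $T'$ are standard generators of the rotation group of $\{3,3\}$, $\{4,3\}$ or $\{3,4\}$. These six possibilities are Schulte's families. With $x=(\xi_1,\xi_2,\xi_3)$, $C\colon x\mapsto(\xi_2,\xi_3,\xi_1)$ and $w=0$, five of them are as follows.
\[
\begin{array}{l|l|l}
&S&xT\\ \hline
P_1(a,b),\ P(a,b)&C,\ -C^{-1}&(-\xi_1,\xi_2,-\xi_3)+(a,0,b)\\
P_2(c,d),\ Q(c,d)&C,\ -C^{-1}&(\xi_2,\xi_1,-\xi_3)+(c,-c,d)\\
P_3(c,d)&x\mapsto(\xi_3,\xi_2,-\xi_1)&(\xi_2,\xi_1,-\xi_3)+(c,-c,d)
\end{array}
\]
The sixth, $Q(c,d)^*$, is the frame $(S_1,T,z)$ obtained from $Q(c,d)$, where $z=\frac12(c,-c-d,d-c)$ is the fixed point of $S_1$. By Schur's lemma, $R'$ in \eqref{refl} is, up to sign, the reflection in the plane spanned by the two axes. So non-reflexibility means $b\ne\pm a$, or $cd\ne0$.

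Let $\La_2$ be the lattice of integer vectors with even coordinate sum, and $\La_3$ the lattice of those whose coordinates have equal parity. By \cite[Lemmas~4.2, 5.2, 6.1]{s2}, the translation subgroups $\La$ for $P_1$, $P_2$, $P_3$ are $(b-a)\La_3$, $4c\BZ^3$, $d\La_3$, for all real parameters.

For $P$ and $Q$, let $E$ be the $\BZ$-span of $(wT)G_0$. Since $S^3=-I$, the group $G$ contains the translations by $2E$, and modulo these $-I$ is central. As $G=\scl{C,T,-I}$, we obtain $\La=2E+(b-a)\La_3$ for $P$, and $\La=2E+4c\BZ^3$ for $Q$. Hence the groups of $P$, $Q$ and $Q^*$ are discrete exactly when the parameters can be scaled to coprime integers, and we assume this done. For $Q$ and $Q^*$ we then find
\begin{equation}
\label{lat}
\La=2\La_3\ \ (c,d\text{ odd}),\qquad \La=2\La_2\ \ (d\text{ even}),\qquad \La=2\BZ^3\ \ (c\text{ even}).
\end{equation}

\begin{theorem}
\label{blends}
Up to similarity, the blended $4$-dimensional chiral polyhedra are the blends $\CF\bl\seg$ and $\CF\bl\{\infty\}$, with $\CF$ a non-reflexible member of one of these six families, with exactly the following exceptions:
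\begin{enumerate}
\item[\rm(a)] $P_3(c,d)\bl\seg$, when $c/d$ is an integer;
\item[\rm(b)] $P_3(c,d)\bl\{\infty\}$, when $c/d$ is an odd integer;
\item[\rm(c)] both blends of $Q(c,d)^*$, when $d\equiv2\pmod4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{low}, the frame of such a polyhedron has a non-reflexible $3$-dimensional component $\CF$, and so is one of its two blends. It remains to apply Lemma~\ref{blcrit}. If $q$ is even, then $S\notin K^{(2)}$, as one sees in $G_0$. So if $\CF\bl\seg$ is faithful, then so is $\CF\bl\{\infty\}$. For $R\in G$, the stabilizer of a point $x$ has an element with linear part $R'$ if and only if $x-xR\in\La$.

For $P_1$ and $P$, the subgroup $\scl S$ is maximal in $G_0$. Hence $G_w=\scl S$ unless $(a,0,b)\in\La$. For $P_1$ this would make the consecutive numbers $a/(b-a)$ and $b/(b-a)$ even integers. For $P$ it is excluded by $\La\subseteq\La_3$.

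The groups of $P_2$ and $Q$ contain $W:=CTC^{-1}$ and $U:=(C^{-1}TC)TWT$, where
\[ xW=(-\xi_1,\xi_3,\xi_2)+(d,c,-c),\qquad xU=(-\xi_1,\xi_2,-\xi_3)+(c+d,-2c,3c+d). \]
The linear parts of $K^{(1)}$ form the group $\scl{S,U'}$, in which $\scl S$ is maximal. The vector $wU$ lies neither in $4c\BZ^3$ nor in the lattice \eqref{lat}. Hence $K^{(1)}_w=\scl S$.

For $P_3$, scale to $d=1$ and move the origin to $(0,1-c,0)$. Then $xT=xT'+(1,-1,1)$, so $G=\La_3\rtimes G_0$, and $w=(0,c-1,0)$. Let $V$ be the normal four-group of $G_0$. The vectors $x-xg$ with $x\in\La_3$ generate $2\BZ^3$ as $g$ runs over $G_0$, and $2\La_2$ as $g$ runs over $V$. So $K^{(1)}=2\BZ^3\rtimes G_0$ and $K^{(2)}=2\La_2\rtimes V$. Hence $K^{(1)}_w\ne\scl S$ exactly when $c$ is an integer, and $K^{(2)}_w\neq\scl{S^2}$ exactly when $c$ is an odd integer.

For $Q^*$, suppose that $G_z\ne\scl{S_1}$. Either $G_z$ is a $2$-group, whose linear parts preserve the $\xi_1$-axis, or it has an element of period $3$, and then its linear parts include the conjugate $U'$ of $S_1'^2$. The non-trivial cosets of $\scl{S_1'}$ in the stabilizer of the $\xi_1$-axis are represented by $-I$, $W'$ and $U'$. So $\La$ contains one of
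\[ 2z=(c,-c-d,d-c),\quad z-zW=(c-d,-c-d,c+d),\quad z-zU=(-d,2c,-4c). \]
By \eqref{lat}, the first two never lie in $\La$, and the third does only if $d\equiv2\pmod 4$. In that case $z-zC=(c+\frac d2,-d,\frac d2-c)\in\La$, so $G_z$ has an element of period $3$. The conjugate of $S_1^2$ by this element shows that neither blend is faithful.
\end{proof}

Some of these polyhedra do not come from polyhedra in $\BE^3$. For example, $P_2(1,2)$ has double vertices~\cite[\S5]{s2}, but both its blends are chiral polyhedra.

\begin{theorem}
\label{alldim}
There is an $n$-dimensional chiral polyhedron for which $S_2$ is a rotation about an axis of codimension $2$ if and only if $n=3$, $4$ or $5$. Up to similarity, these polyhedra are the following.
\begin{enumerate}
\item[\rm(a)] For $n=3$, the chiral polyhedra $P_1(a,b)$, $P_2(c,d)$, $P_3(c,d)$ of~\cite{s2}.
\item[\rm(b)] For $n=4$, the polyhedra of Theorem~\ref{planar}, and the blends with $\seg$ of $P_1(a,b)$ with $b\ne\pm a$, of $P_2(c,d)$ with $cd\ne0$, and of $P_3(c,d)$ with $d\neq0$ and $c/d\notin\BZ$.
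\item[\rm(c)] For $n=5$, the finite polyhedra $P^\e(p_1,p_2;s;\psi)\bl\seg$, where $\psi\in(0,\pi)$ does not satisfy condition {\rm B} of Table~\ref{tab}.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w$ as origin, and let $\Pi$ be the plane rotated by $S$. The subspace $Y:=\Pi+\Pi T'$ is $G_0$-invariant. As $S$ is trivial on $Y^\perp$, the vertices project to at most two points of $Y^\perp$. So the frame is $\CF$ or $\CF\bl\seg$, where $\CF$ is its component in $Y$. This component is non-reflexible, and its group is discrete. If $\dim Y=3$, then $\CF$ is $P_1$, $P_2$ or $P_3$, and Theorem~\ref{blends} deals with the blends.

Otherwise $Y=\Pi\oplus\Pi T'$, and the $(-1)$-eigenspace of $T'$ in $Y$ is a plane. The map $z\mapsto z-zT'$ from the plane $Y\cap\Pi^\perp$ to this eigenspace is injective, since a vector in its kernel is orthogonal to both $\Pi$ and $\Pi T'$. So the component of $wT$ in $Y$ is $z-zT'$ for some $z$ fixed by $S$. Then the group of $\CF$ fixes $z$, and is finite. Hence $\CF=P^\e(p_1,p_2;s;\psi)$, and Lemmas~\ref{stab} and~\ref{blcrit} complete the proof.
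\end{proof}

\section{Pure apeirohedra}
\label{pure}

The special group of a pure chiral apeirohedron is finite and preserves a lattice. As $\mathrm{GL}_n(\BZ)$ has finitely many conjugacy classes of finite subgroups, only finitely many pairs $(S,T')$ occur in each dimension, up to conjugacy.

For $n=4$ the group $G_0$ is absolutely irreducible. Otherwise $S,T'\in\mathrm U_2$, and $T'$ is the unitary reflection along $v$. Choose a unitary basis of eigenvectors of $S$ in which $v$ is real. Then complex conjugation satisfies \eqref{refl}, a contradiction.

So let $G_0=\scl{S,T'}\le\mathrm O_n$ be absolutely irreducible of order $h$, with $q\ge3$, and let it preserve a lattice $M$. Let $X$ be the fixed space of $S$, and put
\[ B:=\{x-xT'\mid x\in X\},\qquad M_-:=\{m\in M\mid mT'=-m\},\qquad N:=qh^2 . \]
Call $m\in M_-$ \emph{admissible} if its class in the free abelian group $M_-/(M\cap B)$ is non-zero and primitive. Define $T_m\colon x\mapsto xT'+m$ and $G(m):=\scl{S,T_m}$.

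\begin{theorem}
\label{param}
Up to similarity, the frames with linear parts $S,T'$ whose group is infinite and discrete are the frames $(S,T_m,w)$ with $m$ admissible and $w\in X$. For admissible $m$, the group $G(m)$ contains the translations by $NM$, and depends only on $m$ modulo $NM$.
\end{theorem}

\begin{proof}
Let $xT=xT'+v$. The group $G=\scl{S,T}$ has a fixed point if and only if $v\in B$. In particular, $G(m)\le M\rtimes G_0$ is infinite and discrete.

Now let $G$ be infinite and discrete, with translation lattice $\La$. For each $g\in G_0$ choose an element $x\mapsto xg+c_g$ of $G$, and put $z:=h^{-1}\sum c_g$. Summing the congruences $c_{fg}\equiv c_fg+c_g\pmod\La$ over $f$ gives $h(c_g-z+zg)\in\La$. Apply this to the powers of $S$ and to $T'$. With $y:=q^{-1}\sum_jzS^j\in X$ we obtain $hq(z-y)\in\La$, and then
\begin{equation}
\label{avg}
hq(v-y+yT')\in\La .
\end{equation}
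By absolute irreducibility, a real multiple of $\La$ is commensurable with $M$. After scaling, $v$ is therefore congruent modulo $B$ to an admissible $m$. A shift of the origin within $X$ turns the frame into $(S,T_m,w)$.

For $G=G(m)$, let $k$ be the largest integer with $\La\subseteq kM$. Then \eqref{avg} and admissibility show that $k$ divides $hq$. Moreover, $\La$ contains $kx$ for some primitive $x\in M$. For every endomorphism $A$ of $M$, the orthogonality relations give
\[ hA=n\sum_{g\in G_0}\mathrm{tr}(Ag^{-1})\,g, \]
so $hk\,xA\in\La$. Hence $NM\subseteq hkM\subseteq\La$. If $m$ and $m'$ are admissible and congruent modulo $NM$, then each of $G(m)$ and $G(m')$ contains the generators of the other.
\end{proof}

By Lemma~\ref{crit}, the frame $(S,T_m,w)$ gives a chiral polyhedron if and only if two conditions hold. First, $w-wg\notin c+NM$ for every element $x\mapsto xg+c$ of the finite group $G(m)/NM$ with $g\notin\scl S$. Second, the vector $wT_m-w$ is not fixed by an orthogonal map which inverts $S$ and commutes with $T'$; by Schur's lemma there are at most two such maps. Thus each family is decided by finitely many residue classes of $m$. This is the computation which would complete the list in $\BE^4$.

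We close with an example showing that this last class is not empty. Let $S=(1234)$ and $T'=(15)(23)$ permute the standard basis of $\BE^5$. Put $xT=xT'+e_2-e_3$ and $w=\lambda e_5$, with $\lambda\notin\BZ$. Then $G$ is discrete and acts on the hyperplane with coordinate sum $\lambda$. Its special group is the doubly transitive group of order $20$, so the frame is pure. All translation parts are integral, so the linear part of an element of $G_w$ fixes $e_5$; hence the frame is faithful. The map $S_1$ lowers the second coordinate by $1$, so the faces are infinite. An automorphism of $G$ preserves the translation subgroup, and no automorphism of $G_0$ inverts $S$, since $S$ and $S^{-1}$ act on the normal subgroup of order $5$ by different powers. We obtain a continuous family of combinatorially chiral polyhedra with infinite faces in $\BE^4$. By~\cite{pw}, no chiral polyhedron in $\BE^3$ has both properties.

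\end{document}
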